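\documentclass[12pt]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\eq}{\mathrm{eq}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\stp}{stp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

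\title{Exact counting in homogeneous structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A homogeneous structure is \emph{exact} if it is a limit of finite structures in which the size of a definable set depends only on the type of its parameters. Anscombe, Macpherson, Steinhorn and Wolf conjectured that, over a finite relational language, the exact structures are the stable ones. We prove this, in every arity, whenever the algebraically closed sets form a distributive lattice. This settles the conjecture for all simple structures and all free amalgamation classes, and shows that no finite hypergraph is perfectly quasi-random. The proof treats definable sets as \'etale algebras in a pre-Tannakian category.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Fix a finite relational language. A finite structure is \defn{$k$-isoregular} if, for every quantifier-free formula $\phi(x,y_1,\ldots,y_k)$, the number of solutions of $\phi(x,b_1,\ldots,b_k)$ depends only on the quantifier-free type of $(b_1,\ldots,b_k)$. For graphs, 2-isoregular means strongly regular. A finite homogeneous structure is $k$-isoregular for all $k$, because of its symmetry. The definition does not mention symmetry, however, and one would like to know how restrictive it is. For graphs the answer is known: Cameron \cite{Cameron} showed that a 5-isoregular graph is homogeneous. Thus finite graphs cannot imitate the random graph exactly, although many do so approximately.

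Letting $k$ tend to infinity turns this into a question about infinite structures. From now on, a \defn{homogeneous structure} is a countably infinite structure, in a finite relational language, in which every isomorphism of finite substructures extends to an automorphism. In an ultraproduct of finite structures, every definable set $Z$ has a size $\vert Z \vert$, which is a non-standard integer.

\begin{definition} \label{defn:exact}
An ultraproduct $M^*$ of finite structures is \defn{exact} if, for every formula $\phi(\bar{x},\bar{y})$, the size of $\phi(M^*,\bar{b})$ depends only on the type of $\bar{b}$. A homogeneous structure is \defn{exact} if it is elementarily equivalent to an exact ultraproduct.
\end{definition}

Anscombe, Macpherson, Steinhorn and Wolf \cite{AMSW} introduced \defn{multidimensional exact classes} of finite structures. Any ultraproduct of such a class is exact in the above sense. They proposed the following classification \cite[\S 4]{AMSW}.

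\begin{conjecture} \label{conj}
A homogeneous structure is elementarily equivalent to an ultraproduct of a multidimensional exact class if and only if it is stable.
\end{conjecture}

Stable homogeneous structures do arise in this way. This is observed in \cite{AMSW}, and rests on Lachlan's structure theory \cite{Lachlan, CL} and a theorem of Wolf \cite{Wolf}. The content of the conjecture is the converse. It is verified in \cite{AMSW} for homogeneous graphs, homogeneous tournaments and some other binary structures. We know of no earlier result that decides it for the random 3-uniform hypergraph. Approximate counting gives no obstruction in that case, since random hypergraphs can be defined in pseudofinite fields \cite{Beyarslan}.

\subsection{Distributive structures}

We write $\acl$ for algebraic closure in $M^{\eq}$, and call a subset of $M^{\eq}$ \defn{closed} if it is the algebraic closure of a finite set. Our theorem applies to the following structures.

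\begin{definition} \label{defn:dist}
A homogeneous structure is \defn{distributive} if:
\begin{enumerate}[(a)]
\item Every chain of algebraically closed subsets of a closed set is finite.
\item The lattice of closed sets is distributive; that is, for closed sets $A$, $B$, $B'$ we have
\begin{displaymath}
A \cap \acl(B \cup B') = \acl\big((A \cap B) \cup (A \cap B')\big).
\end{displaymath}
\end{enumerate}
\end{definition}

Every homogeneous structure with a simple theory is distributive, by a theorem of Baldwin, Freitag and Mutchnik \cite{BFM} combined with earlier work. So is every homogeneous structure with no algebraicity and weak elimination of imaginaries. The second family contains the limits of all free amalgamation classes, many of which are not simple. See Proposition~\ref{prop:examples}.

\subsection{The main theorem}

The following is our main result.

\begin{theorem} \label{mainthm}
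An exact distributive homogeneous structure is stable. Consequently, Conjecture~\ref{conj} holds for distributive structures.
\end{theorem}

There is no restriction on the arity of the language, or on the relative sizes of the definable sets. The proof does not use the classification of finite simple groups. We record three consequences.

\begin{corollary} \label{cor:simple}
A simple homogeneous structure is exact if and only if it is stable.
\end{corollary}

\begin{corollary} \label{cor:wei}
Let $M$ be an exact homogeneous structure with no algebraicity and weak elimination of imaginaries. Then the type of a tuple of distinct elements of $M$ is determined by the types of its entries. In particular, the limit of a free amalgamation class is not exact if some relation holds of a non-constant tuple.
\end{corollary}

\begin{corollary} \label{cor:finite}
Let $M$ be an unstable distributive homogeneous structure. Then there is an integer $k$ such that no finite $k$-isoregular structure has the same substructures of size at most $k$ as $M$, up to isomorphism.
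\end{corollary}

For example, for each $r \ge 2$ there is a $k$ such that every finite $k$-isoregular $r$-uniform hypergraph omits some induced subhypergraph on at most $k$ vertices. For $r=2$ this follows from Cameron's theorem.

\subsection{\'Etale algebras}

Our starting point is an idea of Harman and Snowden \cite{discrete}. They showed that the \'etale algebras in a pre-Tannakian category behave like the $G$-sets of an oligomorphic group $G$, and that categorical dimension gives a measure on $G$ in the sense of \cite{repst}. In particular, \'etale subalgebras correspond to equivalence relations \cite[\S 5.3]{discrete}.

An exact ultraproduct gives a semi-simple pre-Tannakian category, in which the functions on a definable set form an \'etale algebra. This is so even if the finite structures have no automorphisms. Objects have finite length, so a subobject of small dimension generates a subalgebra of small dimension, and this subalgebra is the algebra of functions on a small quotient set (Proposition~\ref{prop:subalg}). If a definable set has no proper quotients with infinite fibers, it follows that every non-constant eigenspace of every definable operator is large. In \S \ref{s:est} we deduce that correlations on such a set are polynomially small.

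In \S \ref{s:stat} we use these estimates to rule out random relations. From such a relation we build a definable function $F$ of many variables. Roughly, $F$ is a sum of $q$ nearly independent signs, where $q$ is the size of the set, so its typical value is about $q^{1/2}$. On the other hand, the language has bounded arity, and this bounds the typical value of $F$ by a box norm, which is at most about $q^{1/4}$.

Several ingredients have classical sources. The bound in Proposition~\ref{prop:subalg} is a form of the absolute bound of Delsarte, Goethals and Seidel \cite{DGS}. The box norm inequality goes back to Babai, Nisan and Szegedy \cite{BNS}; see also \cite{Gowers}. Proposition~\ref{prop:pairs} is modeled on two known phenomena: the polynomial error terms in Tao's algebraic regularity lemma \cite{Tao}, and the fact that correlations in unitary representations of oligomorphic groups come from common imaginaries \cite{Tsankov}. Neither result is used in the proof.

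\subsection{Remaining problems}

We do not prove Conjecture~\ref{conj} in full. The following problems are left open.
\begin{enumerate}
\item Is every exact homogeneous structure distributive? By Theorem~\ref{mainthm}, a positive answer would complete the proof of the conjecture. A counterexample to the conjecture would have to be non-simple.
\item What is the least $k$ in Corollary~\ref{cor:finite} for the random $r$-uniform hypergraph? Our argument uses compactness and gives no bound.
\item What happens for measures in the sense of \cite{repst} that are not positive? We use positivity throughout.
\end{enumerate}

\subsection{Notation}

The following notation is used throughout.
\begin{description}[align=right,labelwidth=2.5cm,leftmargin=!]
\item[$M$] a homogeneous structure
\item[$r$] an integer $\ge 2$ bounding the arities of the relations
\item[$M^*$] an exact ultraproduct elementarily equivalent to $M$
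\item[$R$] the corresponding ultrapower of the real field
\item[$C$, $D$] finite sets of parameters, possibly imaginary
\item[$\bE$] the average with respect to counting measure
\item[$a \lesssim b$] $a \le cb$ for some positive real number $c$
\end{description}

\section{Homogeneous structures} \label{s:homog}

\subsection{Atoms}

The theory of $M$ is $\omega$-categorical and has quantifier elimination; see \cite{Hodges} for background. All of its models are $\omega$-saturated, so a statement about the types of finite tuples holds in one model if and only if it holds in all. In this section we work in an arbitrary model. Elements may be imaginary, and so finite tuples count as elements. We write unions of parameter sets by juxtaposition.

We let $\tp(x/C)$ denote the \emph{set} of elements with the same type as $x$ over $C$, and call such a set a \defn{$C$-atom}. Each sort is a finite union of $C$-atoms, and the $C$-definable subsets are the unions of $C$-atoms. In particular, a relation that depends only on types over $C$ is $C$-definable, and $\acl(C)$ meets each sort in a finite set.

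Similarly, $\stp(x/C)$ denotes the set of elements with the same type as $x$ over $\acl(C)$. A $C$-atom is a finite union of these \defn{strong types}. We call it \defn{connected} if it is a single strong type. Every strong type over $C$ is a connected $C'$-atom for some finite set $C'$ with $C \subset C' \subset \acl(C)$, and it remains one if $C'$ is enlarged within $\acl(C)$.

\subsection{Examples of distributive structures}

Recall that $M$ has \defn{no algebraicity} if $\acl(A) \cap M=A$ for all finite $A \subset M$. It has \defn{weak elimination of imaginaries} if for every imaginary $e$ there is a finite set $A \subset M \cap \acl(e)$ with $e \in \dcl(A)$. The limit of a free amalgamation class has both properties \cite{MT, Conant}.

For simple structures we use the following two results. Independence refers to forking in $M^{\eq}$.
\begin{itemize}
\item A simple homogeneous structure has finite SU-rank and is one-based \cite{BFM}. The latter means that algebraically closed sets $A$ and $B$ are independent over $A \cap B$.
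\item A one-based simple homogeneous structure has trivial dependence: if $A$ is independent over $C$ from each of $B$ and $B'$, then it is independent over $C$ from $B \cup B'$. See \cite[\S 2]{AK}, where this is deduced from \cite{Macpherson} and \cite{dPK}.
\end{itemize}

\begin{proposition} \label{prop:examples}
The structure $M$ is distributive in each of the following cases:
\begin{enumerate}[(a)]
\item $M$ has no algebraicity and has weak elimination of imaginaries.
\item $M$ is simple.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Every algebraically closed set $B$ equals $\acl(B \cap M)$. Hence $A \mapsto \acl(A)$ identifies the lattice of finite subsets of $M$ with the lattice of closed sets.

(b) If $B \subsetneq B'$ are algebraically closed subsets of $\acl(a)$, then $a$ forks with $B'$ over $B$. The length of a chain is therefore bounded by the SU-rank of $a$. Now let $A$, $B$, $B'$ be closed, and put $A_0=\acl((A \cap B) \cup (A \cap B'))$. Since $A \cap B \subset A_0 \subset A$, one-basedness shows that $A$ is independent from $B$ over $A_0$. The same holds for $B'$, and hence for $B \cup B'$. Thus $A \cap \acl(B \cup B') \subset A_0$. The other inclusion is clear.
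\end{proof}

\subsection{Minimal atoms}

For the rest of the paper we assume that $M$ is distributive. An element $x$ is \defn{minimal} over $C$ if $x \notin \acl(C)$ and no closed set lies strictly between $\acl(C)$ and $\acl(Cx)$.

If $x$ and $y$ are minimal over $C$, we write $x \sim y$ when $\acl(Cx)=\acl(Cy)$. This is equivalent to $x \in \acl(Cy)$. If $x \not\sim y$ then $\acl(Cx) \cap \acl(Cy)=\acl(C)$. On a fixed $C$-atom, the classes of $\sim$ are finite and of equal size.

\begin{lemma} \label{lem:min}
Let $x$ be minimal over $C$.
\begin{enumerate}[(a)]
\item If $C \subset D$ and $x \notin \acl(D)$, then $x$ is minimal over $D$.
\item If $x \in \acl(Cb_1 \cdots b_m)$, then $x \in \acl(Cb_i)$ for some $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $A=\acl(Cx)$, and write $\vee$ for the join of closed sets.

(a) Suppose $\acl(D) \subset B \subset A \vee \acl(D)$. Then $B=(B \cap A) \vee \acl(D)$, and $B \cap A$ is either $\acl(C)$ or $A$.

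(b) The set $A$ is the join of the sets $A \cap \acl(Cb_i)$, each of which is either $\acl(C)$ or $A$.
\end{proof}

\begin{definition}
A \defn{minimal $C$-atom} is a connected $C$-atom whose elements are minimal over $C$.
\end{definition}

A minimal atom is infinite. In the situation of Lemma~\ref{lem:min}(a), the set $\stp(x/D)$ is a minimal $D'$-atom for some finite $D'$ with $D \subset D' \subset \acl(D)$.

\begin{lemma} \label{lem:prim}
A $C$-definable equivalence relation on a minimal $C$-atom $X$ either has one class, or has finite classes of equal size.
\end{lemma}

\begin{proof}
Let $e$ be the class of $x \in X$, regarded as an imaginary. As a set, this class is $\tp(x/Ce)$. We have $e \in \acl(Cx)$. If $e \in \acl(C)$, then the class is all of $X$, since $X$ is connected. Otherwise $x \in \acl(Ce)$ by minimality, and the class is finite. All classes have the same type over $C$.
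\end{proof}

\section{The tensor category of an exact structure} \label{s:tensor}

\subsection{Definable functions}

In \S\S \ref{s:tensor}--\ref{s:stat} we assume that $M$ is exact, and work in $(M^*)^{\eq}$. Every definable set $Z$ is an ultraproduct of finite sets. We let $R^Z$ be the ultraproduct of the spaces of real functions on these finite sets, with the inner product $\langle g,h \rangle=\bE_z\, g(z)h(z)$. Sums, subspaces, dimensions and traces are understood in the internal sense, so the usual linear algebra and the usual inequalities hold by {\L}o\'s's theorem. The words ``finite'' and ``real number'' keep their standard meaning, and the indices and exponents that we choose are always standard.

\begin{lemma} \label{lem:imag}
If $Z_b$ is a definable family of sets in $(M^*)^{\eq}$, then $\vert Z_b \vert$ depends only on the type of $b$.
\end{lemma}

\begin{proof}
Imaginaries of the same type have representatives of the same type, so we may assume that $b$ is a tuple in $M^*$. Say $Z_b$ lies in the sort $(M^*)^d/E$, and let $\tilde{Z}_b$ be its inverse image in $(M^*)^d$. Let $O_1, \ldots, O_m$ be the $\emptyset$-atoms of $(M^*)^d$. By exactness, the $E$-classes of the elements of $O_i$ have a common size $c_i$. Thus $\vert Z_b \vert=\sum_i \vert \tilde{Z}_b \cap O_i \vert/c_i$, and each term depends only on the type of $b$.
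\end{proof}

An $R$-valued function on a $C$-definable set is \defn{$C$-definable} if it is constant on $C$-atoms. Such a function takes finitely many values. Lemma~\ref{lem:imag} gives the following rule, which we use without comment: if $h(z,z')$ is a $C$-definable function, then so is $z \mapsto \sum_{z'} h(z,z')$. The lemma also shows that the strong types within a $C$-atom have equal size, so $\vert \tp(x/C) \vert \lesssim \vert \stp(x/C) \vert$.

\subsection{Definable subspaces}

An operator $R^{Z'} \to R^Z$ is \defn{$C$-definable} if its matrix is. These operators are closed under composition, tensor product and transpose. Those from $R^Z$ to itself form an $R$-algebra of finite dimension, with a basis indexed by the $C$-atoms in $Z \times Z$. A subspace of $R^Z$ is \defn{$C$-definable} if the orthogonal projection onto it is.

\begin{lemma} \label{lem:length}
We have the following:
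\begin{enumerate}[(a)]
\item A symmetric $C$-definable operator has finitely many eigenvalues, and its eigenspaces are $C$-definable.
\item The image of a $C$-definable operator is $C$-definable. So is the sum of two $C$-definable subspaces.
\item Every chain of $C$-definable subspaces of $R^Z$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The operator lies in a finite dimensional algebra, and so satisfies a non-zero polynomial. It is diagonalizable, and its spectral projections are polynomials in it.

(b) The image of $T$ is the sum of the eigenspaces of $TT^{\mathsf{t}}$ with non-zero eigenvalue. The sum of two subspaces is the image of the sum of their projections.

(c) The projections onto the non-zero members of a chain are linearly independent.
\end{proof}

The $C$-definable subspaces and operators thus form a semi-simple pre-Tannakian category $\cC_C$ over $R$. Under pointwise multiplication, $R^Z$ is an \'etale algebra in $\cC_C$, and its categorical dimension is $\vert Z \vert$. The rule $Z \mapsto \vert Z \vert$ is a measure for $\Aut(M)$ in the sense of \cite{repst}. We do not need any general theory of these objects, since the one fact we require has a direct proof.

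\subsection{Subalgebras}

The next proposition is the correspondence between \'etale subalgebras and equivalence relations of \cite[\S 5.3]{discrete}, in the category $\cC_C$, together with a bound on dimensions.

\begin{proposition} \label{prop:subalg}
Let $V \subset R^Z$ be a $C$-definable subspace. The unital subalgebra generated by $V$ is $R^{Z/E}$ for a $C$-definable equivalence relation $E$ on $Z$. Moreover,
\begin{displaymath}
\vert Z/E \vert \le (1+\dim V)^s
\end{displaymath}
for some positive integer $s$.
\end{proposition}

\begin{proof}
Let $V_1$ be the sum of $V$ and the constant functions, and let $P$ be the projection onto $V_1$. Let $V_j$ be the span of all products of $j$ elements of $V_1$. This is the image of the operator $R^{Z^j} \to R^Z$ with matrix entries $\prod_{i=1}^j P(z,z_i)$, so it is $C$-definable. The $V_j$ increase, and so they stabilize at some $V_s$ by Lemma~\ref{lem:length}(c). Then $V_s$ is the subalgebra generated by $V$, and its dimension is at most $(1+\dim V)^s$.

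A unital algebra of real functions on a finite set consists of the functions constant on the classes of some equivalence relation. Hence $V_s=R^{Z/E}$ for an internal equivalence relation $E$. The matrix of the projection onto $V_s$ is non-zero exactly on $E$, and so $E$ is $C$-definable.
\end{proof}

\begin{corollary} \label{cor:large}
Let $X$ be a minimal $C$-atom, and let $V \subset R^X$ be a non-zero $C$-definable subspace orthogonal to the constants. Then $\dim V \ge \vert X \vert^{\epsilon}$ for some real $\epsilon>0$.
\end{corollary}

\begin{proof}
Since $V$ contains a non-constant function, the relation $E$ of Proposition~\ref{prop:subalg} has more than one class. By Lemma~\ref{lem:prim}, its classes are finite. Thus $\vert X \vert \lesssim (1+\dim V)^s$, and the claim follows as $\vert X \vert$ is infinite.
\end{proof}

\section{Estimates on minimal atoms} \label{s:est}

\subsection{Negligible numbers}

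Throughout \S\S \ref{s:est}--\ref{s:stat}, we fix a minimal $C$-atom $X$ and put $q=\vert X \vert$. We say that $t \in R$ is \defn{negligible} if $\vert t \vert \le q^{-\epsilon}$ for some real $\epsilon>0$. We use the following facts freely.
\begin{itemize}
\item Finite sums, real multiples and square roots of negligible numbers are negligible.
\item A product of two non-negligible numbers is non-negligible, and a negligible number divided by a non-negligible one is negligible.
\item If all values of a definable function are negligible, then they are bounded by a single negligible number.
\item The notion is unchanged if $q$ is replaced by $q'$, where $q^{\epsilon} \le q' \le q$ for some real $\epsilon>0$.
\end{itemize}
The last fact lets us apply the results of this section to large minimal atoms inside $X$ without changing the meaning of ``negligible.''

\begin{lemma} \label{lem:valency}
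If $x,x' \in X$ and $x \not\sim x'$, then $\vert \stp(x'/Cx) \vert \ge q^{\epsilon}$ for some real $\epsilon>0$.
\end{lemma}

\begin{proof}
Put $d=\vert \tp(x'/Cx) \vert$, which is infinite. Regard $\tp((x,x')/C)$ as a directed graph on $X$. All out-degrees equal $d$, and all in-degrees are equal, hence also equal $d$. In the underlying undirected graph, the relations ``distance at most $j$'' are $C$-definable and increasing, so they stabilize at some $j=s$. The result is an equivalence relation with infinite classes, which has one class by Lemma~\ref{lem:prim}. Thus $q \le (2d+1)^s$. Finally, $d \lesssim \vert \stp(x'/Cx) \vert$.
\end{proof}

\subsection{Mixing}

A \defn{bounded family} on $X$ is a $C$-definable function $u$ on $X \times W$, for some non-empty $C$-definable set $W$, such that the functions $u_x=u(x,-)$ satisfy $\Vert u_x \Vert \le 1$. For a non-empty subset $T$ of $X$, definable with any parameters, we put $m_T=\bE_{x \in T}\, u_x$.

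\begin{proposition} \label{prop:mix}
Let $u$ be a bounded family on $X$, and put
\begin{displaymath}
K(x,x')=\langle u_x-m_X, u_{x'}-m_X \rangle = \langle u_x,u_{x'} \rangle - \Vert m_X \Vert^2.
\end{displaymath}
\begin{enumerate}[(a)]
\item The average of $K^2$ over $X \times X$ is negligible.
\item If $\vert T \vert/q$ is not negligible, then $\Vert m_T-m_X \Vert$ is negligible.
\end{enumerate}
\end{proposition}

\begin{proof}
The two expressions for $K$ agree because $\langle u_x,m_X \rangle$ is a $C$-definable function of $x$, and so equals its average $\Vert m_X \Vert^2$.

(a) The matrix $K$ is $C$-definable and positive semi-definite. It kills the constants and has trace at most $q$. We may assume $K \ne 0$. Let $\kappa$ be its largest eigenvalue. By Lemma~\ref{lem:length}(a) and Corollary~\ref{cor:large}, $\kappa$ has multiplicity at least $q^{\epsilon}$ for some real $\epsilon>0$. Hence $\kappa \le q^{1-\epsilon}$, and
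\begin{displaymath}
\sum_{x,x'} K(x,x')^2 = \tr(K^2) \le \kappa \cdot \tr(K) \le q^{2-\epsilon}.
\end{displaymath}

(b) By the Cauchy--Schwarz inequality,
\begin{displaymath}
\Vert m_T-m_X \Vert^2 = \bE_{T \times T}\, K \le \frac{q}{\vert T \vert} \big( \bE_{X \times X}\, K^2 \big)^{1/2},
\end{displaymath}
and so the claim follows from (a).
\end{proof}

\subsection{Correlation of pairs}

Proposition~\ref{prop:mix} shows that most pairs are nearly orthogonal. We now extend this to all inequivalent pairs, however rare their type may be.

\begin{proposition} \label{prop:pairs}
Let $u$ be a bounded family on $X$ with $m_X=0$. If $x \not\sim x'$ then $\langle u_x,u_{x'} \rangle$ is negligible.
\end{proposition}

\begin{proof}
Call a pair $(x,x')$ \defn{close} if $x \not\sim x'$ and $\langle u_x,u_{x'} \rangle$ is not negligible. Suppose that close pairs exist. They have finitely many types, so we can choose a close pair $(x,x')$ with $\vert \tp(x'/Cx) \vert$ maximal. Put $\theta=\langle u_x,u_{x'} \rangle$ and $S=\stp(x'/Cx)$. Then $S$ is a minimal $D$-atom for some finite $D$ with $Cx \subset D \subset \acl(Cx)$. By Lemma~\ref{lem:valency}, we may apply Proposition~\ref{prop:mix} to $S$ with the same notion of negligible.

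\textit{Step 1: a second close pair.} We have $\langle m_S,u_x \rangle=\theta$, and so $\Vert m_S \Vert^2$ is not negligible. Choose $x'' \in S$ such that $\tp(x''/Dx')$ is a largest $Dx'$-atom in $S$, and put $T=\stp(x''/Dx')$. Then $\vert S \vert \lesssim \vert T \vert$. In particular, $T$ is infinite, and so $x' \not\sim x''$.

The $D$-atom containing $(x',x'')$ has size at least $\vert S \vert \cdot \vert T \vert$, which is a positive real proportion of $\vert S \times S \vert$. By Proposition~\ref{prop:mix}(a), applied to $S$, the number $\langle u_{x'},u_{x''} \rangle-\Vert m_S \Vert^2$ is negligible. Hence $(x',x'')$ is a close pair.

\textit{Step 2: comparison of averages.} Put $S'=\stp(x''/Cx')$. Like $S$, this is a minimal atom to which Proposition~\ref{prop:mix} applies. We have $T \subset S \cap S'$, and the choice of $(x,x')$ gives
\begin{displaymath}
\vert S' \vert \le \vert \tp(x'/Cx) \vert \lesssim \vert S \vert \lesssim \vert T \vert.
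\end{displaymath}
Applying Proposition~\ref{prop:mix}(b) to both $S$ and $S'$, we find that $\Vert m_S-m_{S'} \Vert$ is negligible.

\textit{Step 3: a common imaginary.} For $(y,z) \in X^2$, write $m(y,z)$ for the average of $u$ over $\stp(z/Cy)$. The number $\Vert m(y,z)-m(y',z') \Vert$ depends only on the type of $(y,z,y',z')$ over $C$. The condition that it be negligible is therefore a $C$-definable equivalence relation on $X^2$. Let $e$ be the class of $(x,x')$.

The class of $(x,z)$ depends only on $\stp(z/Cx)$, so $e \in \acl(Cx)$. By Step~2, $e$ is also the class of $(x',x'')$, and so $e \in \acl(Cx')$ for the same reason. Since $x \not\sim x'$, we conclude that $e \in \acl(C)$.

\textit{Step 4: the contradiction.} Let $y \in X$. As $X$ is connected, $y$ and $x$ have the same type over $Ce$. Choose $z$ such that $(y,z)$ and $(x,x')$ have the same type over $Ce$. Then $\Vert m(y,z)-m_S \Vert$ is negligible, and $\langle m(y,z),u_y \rangle=\theta$. Hence $\langle m_S,u_y \rangle-\theta$ is negligible. This holds for all $y \in X$. Averaging over $y$ and using $m_X=0$, we find that $\theta$ is negligible, contrary to its choice.
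\end{proof}

\subsection{Density}

We next show that non-algebraic conditions on $X$ cannot be very sparse.

\begin{proposition} \label{prop:dense}
Let $Y$ be a minimal $C$-atom, and let $S \subset X \times Y$ be a $C$-atom consisting of pairs $(x,y)$ with $x \not\sim y$. Then $p=\vert S \vert/\vert X \times Y \vert$ is not negligible.
\end{proposition}

\begin{proof}
Let $S(x) \subset Y$ be the fiber of $S$ over $x \in X$. Since $X$ and $Y$ are atoms, every fiber of $S$ over either factor has density $p$. Thus
\begin{displaymath}
u_x=p^{-1/2}(1_{S(x)}-p)
\end{displaymath}
is a bounded family with $m_X=0$, and
\begin{displaymath}
\langle u_x,u_{x'} \rangle = \frac{\vert S(x) \cap S(x') \vert}{\vert S(x) \vert} - p.
\end{displaymath}
Suppose $p$ is negligible. By Proposition~\ref{prop:pairs}, there is a negligible $\eta>0$ with $\vert S(x) \cap S(x') \vert \le \eta \vert S(x) \vert$ whenever $x \not\sim x'$.

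Choose $j$ with $q\eta^j<1$, and fix $x \in X$. For $(y_1,\ldots,y_j) \in S(x)^j$, count the elements $x' \not\sim x$ such that $S(x')$ contains every $y_i$. The average of this count is at most $q\eta^j$, so it is zero for some tuple. For this tuple, the set of $x' \in X$ such that $S(x')$ contains every $y_i$ is finite and contains $x$. Thus $x \in \acl(Cy_1 \cdots y_j)$. Lemma~\ref{lem:min}(b) now gives $x \sim y_i$ for some $i$, contradicting $(x,y_i) \in S$.
\end{proof}

\begin{corollary} \label{cor:dense}
Let $x,x_1,\ldots,x_m \in X$, with $x \not\sim x_i$ for all $i$. Then $\vert \tp(x/Cx_1 \cdots x_m) \vert/q$ is not negligible.
\end{corollary}

\begin{proof}
We use induction on $m$, the case $m=0$ being clear. Put $D=Cx_1 \cdots x_{m-1}$ and $Z=\stp(x/D)$. By induction, $\vert Z \vert/q$ is not negligible; in particular $\vert Z \vert \ge q^{1/2}$. If $x_m \in \acl(D)$, then $\tp(x/Dx_m)$ contains $Z$ and we are done.

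Otherwise, $Z$ and $\stp(x_m/D)$ are both minimal $D'$-atoms for a suitable $D \subset D' \subset \acl(D)$. We have $x \notin \acl(D'x_m)$ by Lemma~\ref{lem:min}(b). Apply Proposition~\ref{prop:dense} over $D'$, with $Z$ in place of $X$, to the atom containing $(x,x_m)$. It shows that $\vert \tp(x/D'x_m) \vert/\vert Z \vert$ is not negligible. Since $\tp(x/D'x_m) \subset \tp(x/Dx_m)$, the result follows.
\end{proof}

\section{Stationarity} \label{s:stat}

\subsection{Statement}

The following theorem is the main step in the proof of Theorem~\ref{mainthm}. It says that there is no random relation between two minimal atoms, which may be equal.

\begin{theorem} \label{thm:stat}
Let $X$ and $Y$ be minimal $C$-atoms. Then all pairs $(x,y) \in X \times Y$ with $x \not\sim y$ have the same type over $C$.
\end{theorem}

The proof occupies the rest of this section. Suppose that there are two distinct $C$-atoms of such pairs. Let $S$ be one of them, and let $p$ be its density in $X \times Y$. Applying Proposition~\ref{prop:dense} to both atoms, we see that neither $p$ nor $1-p$ is negligible. Define
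\begin{displaymath}
f_x(y)=1_S(x,y)-p, \qquad \sigma=p(1-p).
\end{displaymath}
Then $\vert f_x(y) \vert \le 1$, $\Vert f_x \Vert^2=\sigma$, and $\bE_x\, f_x=0$. The number $\sigma$ is not negligible. We will contradict this.

\subsection{Higher correlations}

For $x_1, \ldots, x_m \in X$, put
\begin{displaymath}
\lambda(x_1,\ldots,x_m)=\bE_{y \in Y}\, f_{x_1}(y) \cdots f_{x_m}(y).
\end{displaymath}
This is a symmetric $C$-definable function with $\vert \lambda \vert \le 1$. We call an entry $x_i$ of the tuple \defn{isolated} if $x_i \not\sim x_j$ for all $j \ne i$.

\begin{lemma} \label{lem:isolated}
If the tuple $(x_1,\ldots,x_m)$ has an isolated entry, then $\lambda(x_1,\ldots,x_m)$ is negligible.
\end{lemma}

\begin{proof}
Say $x_1$ is isolated, and put $T=\tp(x_1/Cx_2 \cdots x_m)$. The value of $\lambda$ does not change as $x_1$ varies in $T$. It therefore equals $\langle m_T,f_{x_2} \cdots f_{x_m} \rangle$, where $m_T$ is the average of $f_x$ over $T$. This is at most $\Vert m_T \Vert$ in absolute value. By Corollary~\ref{cor:dense} and Proposition~\ref{prop:mix}(b), $\Vert m_T \Vert$ is negligible.
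\end{proof}

Choose a negligible $\eta>0$ that bounds $\vert \lambda \vert$ on all tuples of length at most $2^r$ with an isolated entry. Then choose a positive even integer $n$ with
\begin{equation} \label{eq:n}
q^{2^{r+1}} \eta^n \le 1.
\end{equation}
Put $W=Y^n$ and $\ell=(r+1)n$. For $w=(y_1,\ldots,y_n) \in W$, put $g_x(w)=f_x(y_1) \cdots f_x(y_n)$. We will study the $C$-definable function $F$ on $W^{r+1}$ given by
\begin{displaymath}
F(w_0,\ldots,w_r)=\sum_{x \in X} g_x(w_0) \cdots g_x(w_r).
\end{displaymath}

\begin{lemma} \label{lem:moments}
We have $\bE\, F^2 \ge q\sigma^{\ell}$ and $\bE\, F^4 \lesssim q^2$.
\end{lemma}

\begin{proof}
Expanding the powers and averaging each coordinate separately gives
\begin{displaymath}
\bE\, F^2=\sum_{X^2} \lambda(x_1,x_2)^{\ell}, \qquad
\bE\, F^4=\sum_{X^4} \lambda(x_1,x_2,x_3,x_4)^{\ell}.
\end{displaymath}
All terms are non-negative, as $\ell$ is even. The diagonal terms of the first sum contribute $q\sigma^{\ell}$. In the second sum, the tuples with an isolated entry contribute at most $q^4 \eta^{\ell} \le 1$. Any other tuple meets at most two $\sim$-classes. Since the classes have a fixed finite size, the number of such tuples is $\lesssim q^2$.
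\end{proof}

\subsection{The box norm}

Let $\Omega=\{0,1\}^{\{0,\ldots,r\}}$, a cube with $2^{r+1}$ vertices. The \defn{box norm} of a function $H$ on $W^{r+1}$ is the non-negative number defined by
\begin{displaymath}
\Vert H \Vert_{\square}^{2^{r+1}} = \bE \prod_{\omega \in \Omega} H(w_0^{\omega_0},\ldots,w_r^{\omega_r}),
\end{displaymath}
where the average is over independent elements $w_j^0, w_j^1 \in W$ for $0 \le j \le r$. We use the following standard inequality \cite{BNS, Gowers}, which comes from $r+1$ applications of Cauchy--Schwarz. If $h_0, \ldots, h_r$ are functions on $W^{r+1}$ with $\vert h_j \vert \le 1$, and $h_j$ does not depend on $w_j$, then
\begin{equation} \label{eq:box}
\vert \bE\, H h_0 \cdots h_r \vert \le \Vert H \Vert_{\square}.
\end{equation}

\begin{lemma} \label{lem:box}
We have $\Vert F \Vert_{\square} \lesssim q^{1/4}$.
\end{lemma}

\begin{proof}
A \defn{face} of $\Omega$ is a subset of the form $\{\omega : \omega_j=a\}$, with $a \in \{0,1\}$. Expand each factor $F$ as a sum over $x_{\omega} \in X$. The variable $w_j^a$ occurs in exactly the factors indexed by the corresponding face. Averaging over it gives
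\begin{displaymath}
\Vert F \Vert_{\square}^{2^{r+1}} = \sum_{(x_{\omega}) \in X^{\Omega}} \ \prod_{\text{faces } \Phi} \lambda\big((x_{\omega})_{\omega \in \Phi}\big)^n.
\end{displaymath}
Each face has $2^r$ vertices. By \eqref{eq:n}, the terms for which some face has an isolated entry contribute at most~1 in total.

Consider one of the other terms, and partition $\Omega$ according to the $\sim$-class of $x_{\omega}$. No block of this partition meets a face in exactly one vertex. Hence no block is a singleton. No block has two or three vertices either: some coordinate would be non-constant on such a block, and one of the two corresponding faces would meet it in a single vertex. Thus every block has at least four vertices, and there are at most $2^{r+1}/4$ blocks. The number of such terms is therefore $\lesssim q^{2^{r+1}/4}$, and each is at most~1.
\end{proof}

The next lemma is the only point in the proof of Theorem~\ref{thm:stat} at which the bound on the arity is used.

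\begin{lemma} \label{lem:arity}
Every $C$-definable function $H$ on $W^{r+1}$ satisfies $\bE\, \vert H \vert \lesssim \Vert H \Vert_{\square}$.
\end{lemma}

\begin{proof}
We first remove the imaginaries. The set $Y$ lies in a sort $(M^*)^d/E$; let $\tilde{Y}$ be its inverse image in $(M^*)^d$. As $Y$ is an atom, the fibers of $\tilde{Y} \to Y$ have equal size. Pulling $H$ back to $(\tilde{Y}^n)^{r+1}$ therefore changes neither side of the inequality. Choose a finite subset $\tilde{C}$ of $M^*$ with $C \subset \dcl(\tilde{C})$. The pull-back, which we still denote by $H$, is $\tilde{C}$-definable.

Let $Q$ be one of the finitely many $\tilde{C}$-atoms in $(\tilde{Y}^n)^{r+1}$. By quantifier elimination, $Q$ is cut out by finitely many atomic and negated atomic formulas over $\tilde{C}$. Each of these has at most $r$ variables, and so it ignores at least one of the $r+1$ factors $\tilde{Y}^n$. Thus $1_Q=h_0 \cdots h_r$, where $h_j$ takes values in $\{0,1\}$ and does not depend on the $j$th factor. Since $H$ is constant on $Q$, \eqref{eq:box} gives
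\begin{displaymath}
\bE\, \vert H \vert 1_Q = \vert \bE\, H 1_Q \vert \le \Vert H \Vert_{\square}.
\end{displaymath}
Now sum over $Q$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stat}}

Lemmas~\ref{lem:box} and~\ref{lem:arity} give $\bE\, \vert F \vert \lesssim q^{1/4}$. Combining this with H\"older's inequality and Lemma~\ref{lem:moments}, we obtain
\begin{displaymath}
q^3 \sigma^{3\ell} \le (\bE\, F^2)^3 \le (\bE\, \vert F \vert)^2 \cdot \bE\, F^4 \lesssim q^{1/2} \cdot q^2.
\end{displaymath}
Thus $\sigma^{3\ell} \lesssim q^{-1/2}$, and so $\sigma$ is negligible. This is the desired contradiction. \qed

\begin{remark}
A symplectic space over the field with two elements is elementarily equivalent to an exact ultraproduct, and is unstable. It is not homogeneous in any finite relational language, and its lattice of closed sets is not distributive. The analog of Lemma~\ref{lem:isolated} fails for it: for the characters attached to four distinct vectors with sum zero, the correlation $\lambda$ equals~1.
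\end{remark}

\section{The main theorem} \label{s:main}

\subsection{Unique extensions}

We continue to assume that $M$ is exact and distributive. Theorem~\ref{thm:stat} concerns only the types of finite tuples, so it holds in every model of the theory of $M$. We now work in an arbitrary model.

\begin{proposition} \label{prop:unique}
Let $x$ and $x'$ be minimal over $C$, with $\stp(x/C)=\stp(x'/C)$. If $C \subset D$ and $x,x' \notin \acl(D)$, then $\stp(x/D)=\stp(x'/D)$.
\end{proposition}

\begin{proof}
Choose a maximal chain of closed sets from $\acl(C)$ to $\acl(D)$; it is finite by Definition~\ref{defn:dist}(a). The elements $x$ and $x'$ are minimal over each member of the chain, by Lemma~\ref{lem:min}(a). By induction, we may therefore assume that the chain has exactly one step.

Let $y \in \acl(D) \setminus \acl(C)$. Then $y$ is minimal over $C$, and neither $x$ nor $x'$ lies in $\acl(Cy)$. After enlarging $C$ within $\acl(C)$, we may assume that $\stp(x/C)$ and $\stp(y/C)$ are minimal $C$-atoms. Theorem~\ref{thm:stat} then shows that $x$ and $x'$ have the same type over $Cy$. Every finite subset of $\acl(D)$ is contained in a tuple $y$ of this kind, and so $x$ and $x'$ have the same type over $\acl(D)$.
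\end{proof}

\subsection{Proof of Theorem~\ref{mainthm}}

We show that there are countably many types over any countable set $B$, so that $M$ is $\omega$-stable. Let $a$ be a tuple. If $a \in \acl(\emptyset)$, its type has finitely many extensions to $B$. Otherwise, a maximal chain of closed sets from $\acl(\emptyset)$ to $\acl(a)$ gives elements $a_1, \ldots, a_m$, with $a_m=a$, such that $a_i$ is minimal over $C_i=\{a_1,\ldots,a_{i-1}\}$.

We claim that the type of $(a_1,\ldots,a_i)$ has countably many extensions to $B$. By induction on $i$, it suffices to show that, for any realization of the type of $C_i$, the type of $a_i$ over $C_i$ has countably many extensions to $BC_i$. There are countably many algebraic extensions, as $BC_i$ is countable. By Proposition~\ref{prop:unique}, applied to the finite subsets of $BC_i$ containing $C_i$, two realizations of non-algebraic extensions have the same type over $BC_i$ if they have the same strong type over $C_i$. So there are finitely many non-algebraic extensions, and the claim follows.

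The case $i=m$ shows that the type of $a$ has countably many extensions to $B$. Since there are finitely many types over $\emptyset$ in each sort, $M$ is $\omega$-stable. The second assertion of the theorem follows, because ultraproducts of multidimensional exact classes are exact, and the other direction of Conjecture~\ref{conj} is known. \qed

\subsection{Proofs of the corollaries}

We now drop the standing assumption that $M$ is exact. Corollary~\ref{cor:simple} follows from Theorem~\ref{mainthm}, Proposition~\ref{prop:examples}(b), and the known direction of Conjecture~\ref{conj}.

\begin{proof}[Proof of Corollary~\ref{cor:wei}]
By Proposition~\ref{prop:examples}(a) and its proof, $M$ is distributive and every element of $M$ is minimal over $\emptyset$. The hypotheses also give $\acl(\emptyset)=\dcl(\emptyset)$ in $M^{\eq}$, so types over $\emptyset$ are strong types. Let $D$ be a finite subset of $M$. By Proposition~\ref{prop:unique}, two elements of $M \setminus D$ with the same type have the same type over $D$. The first assertion follows by induction on the length of the tuple.

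Now let $M$ be the limit of a free amalgamation class, and suppose that some relation holds of a non-constant tuple with distinct entries $b_1, \ldots, b_t$, possibly repeated. Freely amalgamating the one-point substructures $\{b_i\}$ gives distinct elements $b'_1, \ldots, b'_t$ of $M$, where $b'_i$ has the same type as $b_i$. The relation fails on the corresponding tuple of the $b'_i$. Thus $M$ is not exact.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Suppose that for every $k$ there is a finite $k$-isoregular structure $A_k$ with the same substructures of size at most $k$ as $M$. Let $M^*$ be a non-principal ultraproduct of the $A_k$. It has the same finite substructures as $M$.

Let $B \subset B'$ be finite substructures of $M$, with $B'$ having one more element than $B$. For large $k$, some embedding of $B$ into $A_k$ extends to $B'$, and so all of them do, by isoregularity. Thus $M^*$ satisfies the extension axioms of $M$. It follows that $M^*$ is elementarily equivalent to $M$, and has quantifier elimination.

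Now fix a complete quantifier-free type $\phi(x_1,\ldots,x_m,\bar{y})$. For large $k$, we count the solutions of $\phi(\bar{x},\bar{b})$ in $A_k$ one coordinate at a time. By isoregularity, the result is a product of $m$ numbers that depends only on $\phi$ and the quantifier-free type of $\bar{b}$. Hence $M^*$ is exact. By Theorem~\ref{mainthm}, $M$ is stable, a contradiction.
\end{proof}

\end{document}
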